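# A critical current for chaos in perpendicular spin-torque windmill neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin valve with two free layers spikes under a dc current, and simulations indicate that the spike train can be regular or chaotic. We give an analytical theory, with proofs, for perpendicular macrospins with small Gilbert damping $\alpha$. The spiking is sustained by a brief resonance between the two layers. We obtain both switching times in closed form and reduce the spike-to-spike dynamics to the map $\theta\mapsto a+\Lambda\cos\theta$, with explicit $\Lambda$. As $\alpha\to0$, chaos sets in at the current

$$J_c=J_1+J_2+\sqrt{J_1^2+J_1J_2+J_2^2},$$

where $J_1$ and $J_2$ are the switching thresholds of the individual layers. Below $J_c$ the spiking converges to a single periodic orbit. Above $J_c$ there is a horseshoe, whose entropy we determine up to a constant, and strange attractors occur for a set of currents of positive measure. Neither in-plane anisotropy nor dipolar coupling is needed.

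## I. INTRODUCTION

Hardware neural networks call for small devices that turn a constant input into spikes. Some computing schemes need regular spikes and others exploit chaos, so a designer must know where one regime ends and the other begins.

Spin-transfer torque drives two free magnetic layers into a perpetual chase [2], which has been observed in perpendicular nanopillars [3]. Matsumoto, Lequeux, Imamura and Grollier proposed this windmill motion as a neuron [1]. Their simulations showed tunable spikes, with switching times fitted to the single-layer law of Sun [4]. They found that irregularity grows with in-plane anisotropy, dipolar coupling and current. Farcis et al. later built the perpendicular neuron and described it with a fitted compact model [5]. Taniguchi found chaos numerically for two in-plane layers [6]. To our knowledge, no earlier work derives the deterministic period of the windmill, locates its transition to chaos, or proves that it is chaotic.

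Here we do all three for the perpendicular device. Several ingredients are known from other settings:

- attracting heteroclinic cycles [7];
- square-root jumps at resonance crossings [8];
- resonant transfer between the modes of a spin-torque oscillator [9];
- chaos near externally forced heteroclinic cycles [10];
- return maps of Ikeda type [11].

In the windmill the forcing is generated internally, and the damping fixes both its size and its frequency. This is what produces a critical current.

## II. RESONANT RELAXATION OSCILLATIONS: PRINCIPLE

This section is heuristic, and the proofs do not use it.

A layer reverses by amplifying its initial tilt. While it waits for its partner to reverse, its own tilt decays. The decay outweighs the growth, so over one spike a tilt $\epsilon$ becomes $\epsilon^\rho$ with $\rho>1$. This alone would make the spikes ever rarer.

However, as the hard layer reverses, its precession frequency sweeps through that of the soft layer. For a time of order $\alpha^{-1/2}$ the torque, of order $\alpha$, acts coherently. The soft layer receives a fresh tilt of order $\alpha^{1/2}$, which fixes the period.

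The remnant of the previous kick, of size $\alpha^{\rho/2}$, interferes with the new one and changes it by a fraction $\alpha^{(\rho-1)/2}$. The next waiting time, and with it the next interference phase, changes by this fraction divided by $\alpha$. The gain per spike is therefore $\alpha^{(\rho-3)/2}$, which is large when $\rho<3$.

## III. MODEL

The unit magnetizations obey the Landau–Lifshitz–Gilbert–Slonczewski equations

$$
\begin{aligned}
\dot{\mathbf m}_1&=-\mathbf m_1\times\mathbf H_1+\alpha\,\mathbf m_1\times\dot{\mathbf m}_1+\alpha\sigma j_1\,\mathbf m_1\times(\mathbf m_1\times\mathbf m_2),\\
\dot{\mathbf m}_2&=-\mathbf m_2\times\mathbf H_2+\alpha\,\mathbf m_2\times\dot{\mathbf m}_2-\alpha\sigma j_2\,\mathbf m_2\times(\mathbf m_2\times\mathbf m_1).
\end{aligned}\tag{1}
$$

Here $\mathbf H_i=h_im_{iz}\hat z+\alpha D_i\mathbf m_k$ with $k\ne i$, and fields are measured as angular frequencies. We assume unequal anisotropy fields and label the layers so that $h_1>h_2>0$. The matrices $D_i=\mathrm{diag}(d_i,d_i,d_i')$ allow a weak dipolar or exchange coupling. The device SV$_{\rm OOP1}$ of Ref. [1] has $D_i=0$.

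The current has polarity $\sigma=\pm1$ and magnitude $J$, and $j_i=h_iJ/J_i$. We let $\alpha\to0$ at fixed $h_i$, $D_i$ and $J/J_i$. The current ranges over a compact interval $I$ above $J_{th}=\max(J_1,J_2)$, and all estimates are uniform on $I$. We write $\mu=\sqrt\alpha$ and $L=\ln(1/\alpha)$.

Put $\mathbf n_1=\mathbf m_1$, $\mathbf n_2=\sigma\mathbf m_2$ and $z_i=n_{iz}$. Then

$$
\begin{aligned}
\dot{\mathbf n}_1&=h_1z_1\,\hat z\times\mathbf n_1+\alpha\big[\mathbf n_1\times(\mathbf n_1\times(j_1\mathbf n_2-h_1z_1\hat z))-\sigma\mathbf n_1\times D_1\mathbf n_2\big]+O(\alpha^2),\\
\dot{\mathbf n}_2&=\sigma h_2z_2\,\hat z\times\mathbf n_2-\alpha\big[\mathbf n_2\times(\mathbf n_2\times(j_2\mathbf n_1+h_2z_2\hat z))+\mathbf n_2\times D_2\mathbf n_1\big]+O(\alpha^2).
\end{aligned}\tag{2}
$$

The dynamics and the resistance are invariant under joint rotations about $\hat z$, which we factor out. They are also invariant under the joint half-turn $\Pi$ about $\hat x$.

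We use the coordinates

$$\zeta_i=\frac{n_{ix}+in_{iy}}{1+z_i}=e^{s_i+i\varphi_i},\qquad z_i=-\tanh s_i,\qquad w=\zeta_2e^{-i\varphi_1}.$$

Thus $\Pi$ acts as $(s_1,w)\mapsto(-s_1,1/w)$. The phase of $w$ turns at the rate $\Delta+O(\alpha)$, where $\Delta=\sigma h_2z_2-h_1z_1$. Averaging over this phase gives, in the slow time $\tau=\alpha t$,

$$\frac{ds_1}{d\tau}=j_1z_2-h_1z_1,\qquad \frac{ds_2}{d\tau}=-j_2z_1-h_2z_2. \tag{3}$$

The edges of the square $|z_i|\le1$ form a heteroclinic cycle of Eq. (3). Its expansion rates are $e_i=j_i-h_i$ and its contraction rates are $c_i=j_i+h_i$. Its saddle index is

$$\rho=\frac{c_1c_2}{e_1e_2}=\frac{(J+J_1)(J+J_2)}{(J-J_1)(J-J_2)}>1. \tag{4}$$

Averaging fails where $\Delta=0$. On the edge $z_2=1$ this happens at $s_1=s_*=-\mathrm{artanh}(\sigma h_2/h_1)$. It does not happen on the edges $z_1=\pm1$.

## IV. RESULTS

Define

$$\beta_i=\tfrac12\ln\frac{c_i}{e_i},\qquad \tau_i(x)=\frac{j_ix-h_i\ln(2\cosh x)}{e_ic_i},\qquad x_*=s_*+\beta_1,$$

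$$f_*=j_1-\sigma h_2,\qquad K^2=\frac{\pi(j_2^2+d_2^2)}{2h_1f_*},\qquad \nu=\frac{2h_1f_*}{e_1e_2},$$

$$\Gamma=\frac{(j_1j_2+h_1h_2)\ln(2\cosh x_*)-(j_1h_2+j_2h_1)x_*}{e_1c_1},$$

and

$$t_2=\frac{\Gamma-\beta_2-\ln(K\sqrt\alpha)}{e_2},\qquad t_1=\frac{c_1t_2-2\beta_1}{e_1}. \tag{5}$$

**Theorem 1.** For small $\alpha$ there is a disc $\mathcal D$ of states in which $\mathbf n_1$ lies at a fixed latitude, up to $O(\alpha)$, and $\mathbf n_2$ lies within an angle of order $\sqrt\alpha$ of $\hat z$. Every orbit from $\mathcal D$ reaches $\Pi\mathcal D$ after one reversal of each layer. This defines a smooth embedding $F:\mathcal D\to\mathcal D$, with one iteration per spike, and the following hold.

(a) Let $T_i$ be the time that layer $i$ takes to cross the equator after the other layer has done so. After the first spike,

$$\alpha T_2=t_2+\tau_2(\beta_2)-\tau_1(\beta_1)+o(1),\qquad \alpha T_1=t_1+\tau_1(\beta_1)-\tau_2(\beta_2)+o(1). \tag{6}$$

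(b) In a suitable complex coordinate $Z$, the disc $|Z|\le2$ is forward invariant and contains $F^2(\mathcal D)$. On it,

$$F(Z)=\exp\big[\delta\,v(Z)+ia+i\Lambda\,u(Z)\big]. \tag{7}$$

Here $a$ is a real constant, $u$ and $v$ are real, $u\to\mathrm{Re}\,Z$ in $C^7$, and $v$ is bounded in $C^7$. Moreover $\delta\asymp\alpha^{(\rho-1)/2}$, $|\det DF|\asymp\delta^2$, and

$$\Lambda=(1+o(1))\,\frac{\nu c_2}{\alpha e_2}\,e^{\,e_2t_2-c_2t_1}\asymp\alpha^{(\rho-3)/2}. \tag{8}$$

(c) The spike that starts at $Z$ lasts $T_0-\dfrac{j_1\Lambda}{h_1f_*}\,(\mathrm{Re}\,Z+o(1))$, with $T_0$ independent of $Z$.

Since $|F(Z)|=1+O(\delta)$, Eq. (7) is a perturbation of the circle map $\theta\mapsto a+\Lambda\cos\theta$. By (c), the intervals between spikes record $\cos\theta$.

*Proof.* Appendices A–C show that the orbit follows Eq. (3) along the edges, except for a kick at $s_*$ that sets $|\zeta_2|$ to $K\sqrt\alpha\,(1+o(1))$. Appendix D derives (b) and (c). It remains to integrate Eq. (3).

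On the edge $z_2=1$, put $x=s_1+\beta_1$. The solution is

$$\tau=\tau_1(x),\qquad s_2=C-h_2\tau+\frac{j_2}{h_1}(x-j_1\tau).$$

The pair $(x,s_2-C)$ approaches $(e_1,-c_2)\tau$ as $\tau\to-\infty$ and $(c_1,e_2)\tau$ as $\tau\to+\infty$, with exponentially small errors. In the $(s_1,s_2)$ plane the orbit is therefore asymptotic to a broken line with a vertex at $(-\beta_1,C)$.

The same computation on the edge $z_1=-1$ gives a vertex at $s_2=-\beta_2$, where the velocity becomes $(-e_1,c_2)$. The third vertex is a mirror image $(\beta_1,-C')$ of the first. Hence the two legs last

$$t_2=\frac{-\beta_2-C}{e_2},\qquad t_1=\frac{c_1t_2-2\beta_1}{e_1},$$

and

$$C'=\beta_2-c_2t_1,\qquad \frac{dC'}{dC}=\rho,\qquad e^{C'-C}=\frac{c_2}{e_2}e^{\,e_2t_2-c_2t_1}. \tag{9}$$

At the resonance $s_2=C+\Gamma$. Equating this to $\ln(K\sqrt\alpha)$ gives Eq. (5). Layer $i$ crosses the equator a slow time $\tau_i(\beta_i)$ after its vertex, which gives Eq. (6). ∎

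## V. OCCURRENCE OF CHAOS

By Eq. (4), $\rho$ decreases with $J$. It equals 3 when $J^2-2(J_1+J_2)J+J_1J_2=0$, that is, at

$$J_c=J_1+J_2+\sqrt{J_1^2+J_1J_2+J_2^2}. \tag{10}$$

**Theorem 2.** Let $\alpha$ be sufficiently small.

(a) If $I$ lies below $J_c$, all orbits from $\mathcal D$ converge to one periodic spike train.

(b) If $I$ lies above $J_c$, then $F$ has a hyperbolic invariant set on which it is conjugate to a full shift. The topological entropy per spike satisfies

$$\ln\frac{2\Lambda}{\pi}-o(1)\le h_{\rm top}(F)\le\ln\Lambda+o(1). \tag{11}$$

In particular, $h_{\rm top}(F)=\tfrac12(3-\rho)\ln(1/\alpha)+O(1)$.

*Proof.* Since $\delta=O(\alpha\Lambda)$, Eq. (7) gives $\|DF\|\le\Lambda(1+o(1))$ on $|Z|\le2$. Below $J_c$ this tends to zero, so $F$ is a contraction. This proves (a).

Above $J_c$ we have $\Lambda\to\infty$. Because $|\det DF|<1$, an invariant measure has at most one positive Lyapunov exponent. Ruelle's inequality [12] and the variational principle then give the upper bound in Eq. (11).

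For the lower bound, write $Z=e^{r+i\theta}$ with $|r|\le\delta\sup|v|$. The map becomes

$$r'=\delta v,\qquad \theta'=a+\Lambda u,\qquad u=e^r\cos\theta+o(1).$$

Fix a small $\eta>0$ and let $I_\pm=\pm[\eta,\pi-\eta]$. On each of these intervals $|\partial_\theta u|\ge\frac12\sin\eta$, and the range of $u$ contains $[-\cos2\eta,\cos2\eta]$.

Take as symbols the pairs $(\pm,n)$ with $n$ an integer and $|2\pi n-a|\le\Lambda\cos2\eta-\pi$. There are at least $(2/\pi)\Lambda\cos2\eta-4$ of them. Given a two-sided word $(\pm_k,n_k)$, define a map on sequences $(r_k,\theta_k)$ with $\theta_k\in I_{\pm_k}$ by

$$r_k^{\rm new}=\delta v(r_{k-1},\theta_{k-1}),\qquad a+\Lambda u(r_k,\theta_k^{\rm new})=\theta_{k+1}+2\pi n_k.$$

The second equation has exactly one solution in $I_{\pm_k}$. In the norm $\sup_k\max(|\theta_k|,|r_k|/\sqrt\delta)$, this map has Lipschitz constant $O(\Lambda^{-1}+\sqrt\delta)$. Each word therefore determines exactly one orbit.

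The orbit determines the word in turn, and distant symbols have exponentially small influence on $(r_0,\theta_0)$. So the coding is a conjugacy. On the coded set, the cone $|dr|\le\sqrt\delta\,|d\theta|$ is invariant and is expanded by a factor of order $\Lambda$, while areas contract. Hence the set is hyperbolic. Letting $\eta\to0$ gives the lower bound. ∎

A horseshoe by itself guarantees only transient chaos. The next result, proved in Appendix E, gives sustained chaos.

**Theorem 3.** Let $I$ lie above $J_c$. There is a constant $C_0$ such that, for small $\alpha$, every subinterval of $I$ of length $C_0\alpha/L$ contains both of the following:

(a) a set of currents of positive Lebesgue measure for which $F$ has a strange attractor carrying an ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent;

(b) an open set of currents for which $F$ has an attracting fixed point.

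In case (a), the SRB measure describes the statistics of a set of initial conditions of positive volume [13]. Case (b) shows that periodic windows are interspersed with the chaos.

## VI. CONTROL OF CHAOS BY STRUCTURE

The stack enters Eq. (10) only through $J_1$ and $J_2$, and

$$2<J_c/J_{th}\le2+\sqrt3.$$

In the limit of small damping, every such device therefore spikes regularly up to twice its threshold current, and every one has a horseshoe above 3.74 times that current. Matching the two thresholds gives the widest regular range.

Weak interlayer coupling does not move $J_c$. By Eqs. (5) and (8), it multiplies $\Lambda$ at leading order by

$$(1+d_2^2/j_2^2)^{(\rho-1)/2}.$$

This agrees with the trend in Ref. [1] that dipolar coupling promotes chaos. Theorems 2 and 3 also hold for $D_i=0$, however, so spin torque alone suffices.

## VII. CONTROL OF CHAOS BY CURRENT

Equations (4) and (11) give the entropy as a function of current. Its leading term vanishes at $J_c$ and approaches $\ln(1/\alpha)$ at large current. The polarity affects the prefactor of $\Lambda$ but not $J_c$.

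By Theorem 1(c), the relative spread of the spike intervals is $O(\delta/L)$. It tends to zero even where the entropy diverges. A high quality factor, one of the diagnostics used in Ref. [1], therefore does not certify regular dynamics.

For illustration, take the values of Ref. [1]: $J_1=0.95$ and $J_2=0.49$ MA/cm², $\alpha=0.01$, and $\sigma=1$. The following numbers are evaluations of the leading-order formulas and carry no error bound.

- Equation (10) gives $J_c\approx2.7$ MA/cm². At this finite damping, Eq. (8) reaches 1 near $2.1$ MA/cm².
- At $1.5$ MA/cm² it gives $\Lambda\approx8\times10^{-4}$, consistent with the reported quality factor above $10^4$. The small positive Lyapunov exponent estimated there from a time series has no counterpart in the theory.
- At the same current, the material parameters of Ref. [1] give $T_2\approx1.3$ ns and $T_1\approx4.7$ ns. The fitted curves of that work give $1.3$ ns and $7.5$ ns, so the agreement for $T_1$ is only rough.

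## VIII. CONCLUSION

The perpendicular windmill neuron is sustained by a resonant kick, and it becomes chaotic when successive kicks interfere strongly enough. We have derived its switching times, its return map, its critical current and its entropy, and we have proved that it has strange attractors.

The theorems are asymptotic in $\alpha$, and we have not quantified how small $\alpha$ must be. They concern orbits that enter $\mathcal D$ and do not exclude attractors elsewhere. In-plane layers, equal anisotropy fields, nonuniform magnetization and thermal noise remain to be treated.

## APPENDIX A: AVERAGING AWAY FROM THE RESONANCE

In the appendices, error estimates include derivatives up to order 8 with respect to the initial data and $J$, unless stated otherwise.

Write Eq. (2) as $X=X_0+\alpha X_1+O(\alpha^2)$. Here $X_0=\omega_1R_1+\omega_2R_2$, the field $R_i$ rotates $\mathbf n_i$ about $\hat z$, $\omega_1=h_1z_1$ and $\omega_2=\sigma h_2z_2$. Let $\langle\cdot\rangle$ denote the average over $R_2$. Choose a smooth even cutoff $\chi(z_1)$ that vanishes near $|z_1|\le h_2/h_1$ and equals 1 near $z_1=\pm1$.

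**Lemma 1.** For each $N$ there is a smooth change of variables on $S^2\times S^2$, within $O(\alpha)$ of the identity and commuting with both symmetries, after which

$$X=X_0+\alpha\big[\langle X_1\rangle+(1-\chi)(X_1-\langle X_1\rangle)\big]+O(\alpha^2). \tag{A1}$$

Where $\chi=1$, the new field commutes with $R_1$ and $R_2$ separately, up to $O(\alpha^N)$.

*Proof.* If a field $Y$ commutes with $R_1+R_2$, then

$$[X_0,Y]=\Delta\,[R_2,Y]-\mathcal NY,\qquad \mathcal NY=Y(\omega_1)R_1+Y(\omega_2)R_2.$$

On fields of zero average, $[R_2,\cdot]$ has a smooth inverse, given by integration over the circle action. The operator $\mathcal N$ commutes with it and with $\Delta$, and $\mathcal N^2=0$. Hence $[X_0,\cdot]$ is invertible on such fields wherever $\Delta\neq0$, which includes the support of $\chi$. By uniqueness, the inverse respects $\Pi$.

Also $[X_0,\chi Y]=\chi[X_0,Y]$. The time-one flow of a suitable $\alpha^m\chi Y_m$ therefore removes $\chi$ times the zero-average part of the term of order $\alpha^m$, and leaves lower orders unchanged. Apply this for $m=1,\dots,N-1$. ∎

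We use these variables from now on, with $N$ large.

## APPENDIX B: CROSSING THE RESONANCE

Write $s=s_1$. For bounded $s$ and small $w$,

$$\dot s=\alpha\big[f+\mathrm{Re}(\bar bw)+O(|w|^2+\alpha)\big],$$

$$\dot w=i\Delta w+\alpha\big[g_0+r_0w+r_1\bar w+O(|w|^2+\alpha)\big],$$

with coefficients smooth in $(s,J)$. Equations (2), (3) and (A1) give

$$f=j_1+h_1\tanh s>0,\qquad \mathrm{Re}\,r_0=j_2\tanh s-h_2,$$

$$g_0=\tfrac12(1-\chi)(j_2-id_2)\,\mathrm{sech}\,s.$$

Moreover $b=0$ where $\chi=1$. The real function $\Delta$ equals $\Delta_0+O(|w|^2)$, where $\Delta_0=\sigma h_2+h_1\tanh s$ has a simple zero at $s_*$.

Define the smooth increasing coordinate $\xi(s)$ by

$$\tfrac12\xi^2=\int_{s_*}^s\frac{\Delta_0}{f}\,ds.$$

This choice makes the fast phase independent of $J$. Fix $\Xi$ so that $\chi=1$ for $|\xi|\ge\Xi-1$. The entry and exit sections are $\xi=-\Xi$ and $\xi=\Xi$. On both we use the coordinate $U=e^{-i\Xi^2/2\alpha}w/\mu$.

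**Lemma 2.** On any fixed disc, the entry-to-exit map $G_\alpha(U)$ converges, with derivatives, to a map $G_0$ satisfying

$$|G_0(U)|=A_+\big|\hat K+A_-e^{i\vartheta(|U|^2)}U\big|,\qquad \det DG_0=(A_+A_-)^2. \tag{B1}$$

Here $|\hat K|=K$ and $\vartheta$ is smooth and real. The numbers $A_\mp$ are the factors by which Eq. (3), on the edge $z_2=1$, multiplies $|\zeta_2|$ before and after $s_*$. The passage takes the slow time $\int ds/f+O(\mu)$.

*Proof.* Set $W=w/\mu$, $p=b/f$ and $(g,r,\tilde r)=(g_0,r_0,r_1)f^{-1}ds/d\xi$. Dividing the two equations gives

$$\frac{dW}{d\xi}=\Big(\frac{i\xi W}{\alpha}+\frac g\mu\Big)\big(1-\mu\,\mathrm{Re}(\bar pW)\big)+(r+in)W+\tilde r\bar W+O(\mu),$$

where $n$ is a real-valued polynomial in $W$ and $\bar W$.

Substitute $V=W\exp[i\mu\,\mathrm{Im}(\bar pW)]$, which equals $W$ on both sections. The derivative of $\mathrm{Im}(\bar pW)$ is $(\xi/\alpha)\mathrm{Re}(\bar pW)$ plus a real term of order $1/\mu$. The first part cancels the large nonlinear term, and the second only changes $n$. The forcing becomes $g/\mu-gp\bar W+O(\mu)$. Thus

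$$\frac{dV}{d\xi}=\frac{i\xi}{\alpha}V+\frac g\mu+(r+in_1)V+\tilde r_1\bar V+O(\mu),$$

with $n_1$ again a real-valued polynomial.

Now put

$$U=e^{-i\xi^2/2\alpha}V=P+\kappa_\alpha,\qquad \kappa_\alpha(\xi)=\frac1\mu\int_{-\Xi}^{\xi}g(\xi')\,e^{-i\xi'^2/2\alpha}\,d\xi'.$$

By van der Corput's lemma, $\kappa_\alpha$ is uniformly bounded. By stationary phase, it tends to $0$ for $\xi<0$ and to $\hat K=\sqrt{2\pi}\,e^{-i\pi/4}g(0)$ for $\xi>0$. The same argument applies to its $J$-derivatives. At $s_*$ we have $f=f_*$ and $(ds/d\xi)^2=f_*\cosh^2s_*/h_1$. Hence

$$g(0)=\frac{j_2-id_2}{2\sqrt{h_1f_*}},\qquad |\hat K|=K.$$

The equation for $P$ has no large terms:

$$\frac{dP}{d\xi}=\sum_m e^{im\xi^2/2\alpha}\,\mathcal R_m(\xi,P+\kappa_\alpha)+O(\mu).$$

The sum is finite, and $\mathcal R_0(\xi,U)=(r+i\hat n(\xi,|U|^2))U$ with $\hat n$ real.

Let $P_0$ solve the limiting equation, in which only $\mathcal R_0$ is kept and $\kappa_\alpha$ is replaced by its limit. The corresponding $U$ jumps by $\hat K$ at $\xi=0$. Elsewhere, $\ln|U|$ changes at the rate $\mathrm{Re}\,r$, and the phase turns at a rate depending only on $\xi$ and $|U|$. This solution is bounded and gives Eq. (B1).

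Insert $P_0$ into the integral form of the full equation. The residual tends to zero uniformly, by dominated convergence for $\kappa_\alpha$ and by the Riemann–Lebesgue lemma for the terms with $m\ne0$. Gronwall's inequality gives $P\to P_0$.

The phase $\xi^2/2\alpha$ depends on neither the initial data nor $J$. The variational equations of every order therefore have the same form, and the same argument gives convergence of the derivatives. The passage time follows from $ds/d\tau=f+O(\mu)$. ∎

## APPENDIX C: MOTION BETWEEN RESONANCES

**Lemma 3.** Start on the exit section at $w=e^{y+i\psi}$, with $y=-L/2+O(1)$. The orbit reaches the mirror image of the entry section. After $\Pi$ is applied, it arrives at $e^{y'+i\psi'}$ with

$$y'=Y(y)+O(\alpha^2),\qquad \psi'=-\psi+\frac{\Phi(y)}{\alpha}+O(\alpha^2). \tag{C1}$$

For some $\gamma>0$,

$$Y=\rho y+B+O(\alpha^\gamma),\qquad \Phi=\nu y+B_1+O(\alpha^\gamma).$$

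The elapsed slow time is $-2j_1y/(e_1e_2)+B_2+O(\alpha^\gamma)$. The constants $B$, $B_1$ and $B_2$ are smooth in $J$ and are those of the edge solutions in Sec. IV.

*Proof.* The motion takes place where $\chi=1$. First drop the $O(\alpha^N)$ remainder of Lemma 1. The truncated field is invariant under each rotation, so it is tangent to the sets $z_i=\pm1$. It gives Eq. (3) and $d(\alpha\psi)/d\tau=\Delta$, up to $O(\alpha)$ terms that are independent of $\psi$ and have $O(\alpha)$ derivatives in $s_1,s_2,J$.

Let $\ell=\gamma_0L$ with $\gamma_0>0$ small. Divide the orbit into three segments:

1. from the exit section to $s_1=\ell$, along which $s_2\le-\ell$;
2. from there to $s_2=\ell$, along which $s_1\ge\ell-O(1)$;
3. from there to the final section, along which $s_2\ge\ell$.

The stated bounds follow from Eq. (3) when $\gamma_0$ is small. Use $s_1$, $s_2$ and $s_1$, respectively, as the independent variable. In each case its speed is bounded away from zero.

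On each segment the right-hand sides equal their values on the corresponding edge, up to $O(e^{-2\ell}+\alpha)$ with derivatives. The edge values depend only on the independent variable and $J$. Each segment has length $O(L)$. Gronwall's inequality therefore shows that the solution equals the edge quadrature up to $O(\alpha^\gamma)$, with derivatives.

The integrands converge exponentially to their corner values. Composing the three quadratures thus gives the affine formulas of the broken line in Sec. IV, again up to $O(\alpha^\gamma)$.

An increment $dy$ changes the durations of the two legs by $-dy/e_2$ and $-c_1dy/(e_1e_2)$. On these legs $\Delta$ equals $h_1+\sigma h_2$ and $h_1-\sigma h_2$. The accumulated value of $\alpha\psi$ therefore changes by

$$-\frac{(h_1+\sigma h_2)e_1+(h_1-\sigma h_2)c_1}{e_1e_2}\,dy=-\nu\,dy.$$

The map $\Pi$ reverses this sign. The slopes of $Y$ and of the elapsed time follow in the same way.

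Finally restore the remainder. Since $|s_i|=O(L)$, in the variables $(s_1,s_2,\alpha\psi)$ it is $O(\alpha^{N-N_0})$ with derivatives, where $N_0$ does not depend on $N$. For large $N$, the same Gronwall estimate gives Eq. (C1). ∎

## APPENDIX D: THE RETURN MAP

Let $\mathcal D$ be the disc $|U|\le U_0$ on the entry section, with $A_-U_0<K/2$ throughout $I$. Then $G_\alpha$ stays away from zero, and Lemma 3 applies with

$$y+i\psi=\ln\mu+\ln G_\alpha(U)+\frac{i\Xi^2}{2\alpha}.$$

The composition $\hat F(U)$ is an embedding, since it consists of transitions between transverse sections. It satisfies $|\hat F|\asymp\mu^{\rho-1}\to0$, so it maps $\mathcal D$ into itself. After the first spike $U=o(1)$, and Eq. (B1) gives the kick used in Sec. IV.

Rotate $U$ by an angle, smooth in $J$, so that

$$\ln|G_0(U)/G_0(0)|=\lambda\,\mathrm{Re}\,U+O(|U|^2),\qquad \lambda=A_-/K.$$

Write $\hat F(0)=\delta e^{ia}$, with $a$ continuous in $J$. By Lemmas 2 and 3, the functions

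$$\mathcal V(U)=\ln|\hat F(U)/\hat F(0)|,\qquad \mathcal U(U)=\alpha\,[\arg\hat F(U)-a]$$

converge, with derivatives, to $\rho\ln|G_0(U)/G_0(0)|$ and $\nu\ln|G_0(U)/G_0(0)|$. Both vanish at $U=0$. Set

$$Z=\frac U\delta,\qquad v=\frac{\mathcal V(\delta Z)}{\delta},\qquad u=\frac{\mathcal U(\delta Z)}{\nu\lambda\delta},\qquad \Lambda=\frac{\nu\lambda\delta}{\alpha}.$$

Then Eq. (7) holds identically. Taylor's formula gives $u\to\mathrm{Re}\,Z$ and $v\to\rho\lambda\,\mathrm{Re}\,Z$ in $C^7$ on bounded sets. This also gives the trapping statement in Theorem 1(b).

The product $\lambda\delta$ is the returning amplitude $A_-\delta\mu$ at $s_*$, divided by the kick $K\mu$. It therefore equals $e^{C'-C}(1+o(1))$, and Eq. (9) gives Eq. (8). Equations (B1) and (C1) give

$$|\det DF|=\rho\lambda^2\delta^2(1+o(1)).$$

Theorem 1(c) follows by inserting $y-y|_{Z=0}=\lambda\delta(\mathrm{Re}\,Z+o(1))$ into the elapsed time of Lemma 3. The dependence of the slow passage time in Lemma 2 on $Z$ is only $O(\mu\delta)$.

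Appendix E needs two further consequences. First, $y=-L/2+O(1)$ with bounded $J$-derivatives. So for $1\le m\le3$,

$$\partial_J^m\ln\delta,\quad \partial_J^m\ln\Lambda,\quad \alpha\,\partial_J^ma=O(L),\qquad \alpha\,\partial_Ja=-\tfrac12L\,\partial_J\nu+O(1). \tag{D1}$$

The mixed derivatives of $u$ and $v$ in $(Z,J)$ are bounded, because $\delta L^m\to0$ for every $m$. Second, Eq. (C1) gives the pointwise relation

$$\nabla v=\frac{\nu\lambda Y'}{\Phi'}\,\nabla u+O(\alpha). \tag{D2}$$

## APPENDIX E: STRANGE ATTRACTORS

We use the following theorem of Wang and Young [14]. Let $T_p^0(x,y)=(\phi_p(x,y),0)$ be a $C^3$ family mapping a rectangle into its interior, and let $f_p=\phi_p(\cdot,0)$. Suppose that at $p=p_*$:

1. $f_{p_*}$ is a Misiurewicz map. It has negative Schwarzian derivative, only repelling periodic orbits, and nondegenerate critical points whose forward orbits stay away from the critical set.
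2. As $p$ varies, each critical value moves with nonzero speed relative to the continuation of the point on which it lies.
3. $\partial_y\phi_{p_*}\ne0$ at the critical points.

Consider any family of embeddings that is sufficiently close to $T_p^0$ in $C^3(x,y,p)$, and whose Jacobians at any two points have ratio bounded by a fixed constant. For a set of $p$ of positive measure, its attractor carries an ergodic SRB measure with a positive Lyapunov exponent.

*Proof of Theorem 3.* We apply the standard quadratic rescaling at a fold [15]. Write $Z=e^{r+i\theta}$. By the implicit function theorem, the equations

$$\partial_\theta u=0,\qquad r=\delta v$$

have a solution $(r_0,\theta_0)\to(0,0)$ with bounded $J$-derivatives. Let

$$c(J)=a+\Lambda u(r_0,\theta_0)-\theta_0.$$

By Eq. (D1) and $\alpha\Lambda=O(\delta)$,

$$c'=-\frac{L}{2\alpha}\big(\partial_J\nu+o(1)\big),\qquad c'',\,c'''=O(L/\alpha).$$

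Here $\partial_J\nu<0$, because both $(j_1-\sigma h_2)/(j_1-h_1)$ and $1/(j_2-h_2)$ are positive with negative derivative. For large $C_0$, the middle third of any interval of length $C_0\alpha/L$ thus contains a current $J_0$ with $c(J_0)\in2\pi\mathbb Z$.

Put $\Lambda_0=\Lambda(J_0)$, and introduce $(x,y,p)$ by

$$\theta=\theta_0+\frac{2x}{\Lambda_0},\qquad r=r_0+\frac{2y}{\Lambda_0^2},\qquad c(J)-c(J_0)=\frac{2p}{\Lambda_0}.$$

For $|p|\le2$, the first three derivatives of $J(p)$ are $O(\alpha/L\Lambda_0)$. Hence $\Lambda/\Lambda_0\to1$ in $C^3$. Taylor expansion at $(r_0,\theta_0)$ gives

$$x'=p+\frac{\Lambda}{\Lambda_0}\big(y\,\partial_ru+x^2\,\partial_\theta^2u\big)+O(\Lambda_0^{-1}),\qquad y'=\delta\Lambda_0\,x\,\partial_\theta v+O(\delta).$$

At $(r_0,\theta_0)$ we have $\partial_ru\to1$ and $\partial_\theta^2u\to-1$. Equation (D2) gives $\partial_\theta v=O(\alpha)$ there, and the $p$-derivatives of $\partial_\theta v$ are $O(\alpha/L\Lambda_0)$. Thus $y'=O(\delta)$, and

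$$(x',y')\to(p+y-x^2,\,0)\quad\text{in }C^3(x,y,p).$$

The ratio of the Jacobians at any two points tends to 1, by Appendix D.

Take $p_*\approx1.5437$, the real root of $p^3-2p^2+2p-2=0$, and the rectangle $|x|\le1.6$, $|y|\le0.01$. For $p$ near $p_*$, the limit map sends this rectangle into its interior. Let

$$x_+(p)=\tfrac12\big(\sqrt{1+4p}-1\big)$$

be the positive fixed point of $f_p(x)=p-x^2$. At $p_*$ the critical orbit is

$$0\mapsto p_*\mapsto-x_+\mapsto x_+,$$

and $|f'(x_+)|\approx1.68>1$. By Fatou's theorem an attracting or parabolic cycle would attract the critical point, so all real periodic orbits repel. The Schwarzian derivative is negative, and condition 1 holds.

Condition 2 holds because

$$\frac{d}{dp}\big[p-p^2+x_+(p)\big]=1-2p+(1+4p)^{-1/2}<0\quad\text{at }p_*.$$

Condition 3 holds because $\partial_y\phi_p=1$. The Wang–Young theorem now gives (a). Near $p=0$ the limit map has an attracting fixed point, which persists under small $C^1$ perturbations. This gives (b). ∎
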